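\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}\bf
TOTAL WIDTHS OF ARBITRARY HEAVY STATES OF THE OPEN STRING\\
AND THE PROBLEM OF DARK MATTER

\bigskip
A b s t r a c t
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

An exact sum rule is derived for the lowest-order partial widths of an arbitrary
massive state of the open superstring. In ten dimensions it confines the total
width of every flavour non-singlet state, at every level, between $0.90$ and
$1.09$ times one explicit quantity proportional to the mass $M$. In four
dimensions, on suitable tori, it gives $\Gamma\ge c_\epsilon M^{1-\epsilon}$.
Weaker power bounds hold on every torus and also for singlets. Thus in this model
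the Hagedorn growth of the spectrum does not produce the exponentially long-lived
states that have been proposed as Dark Matter.

\newpage

Open strings entered physics as a model of hadrons \cite{dual}. They reproduce
linear Regge trajectories, and their level density grows as in the bootstrap of
Hagedorn \cite{hag}. With eight bosonic and eight fermionic transverse fields and
the hadronic slope $\alpha'\approx0.9$~GeV$^{-2}$ one has, up to a power of $M$,
\begin{equation}
f(M)\sim e^{M/m_0},\qquad m_0=\frac1{\pi\sqrt{8\alpha'}}\approx0.12\ {\rm GeV}.
\end{equation}
Kudryavtsev \cite{kud} observed that these $f(M)$ states share one pole of an
elastic amplitude, so that their mean width into two given light hadrons is of
order $1/f(M)$. He inferred lifetimes above the age of the Universe for
$M>11$~GeV and proposed such states as Dark Matter. A lifetime, however, is fixed
by the total width, and the number of open channels is also exponentially large.
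On the other hand, one exceptional long-lived state could be enough for Dark
Matter. The question therefore concerns the smallest eigenvalue of the matrix of
total widths on a level.

A total width proportional to the length of an open string was found for a
macroscopic straight string \cite{dp} and for the leading trajectory \cite{ot}.
It has been proposed as a semiclassical rule for other states \cite{ir} and applied
to hadrons \cite{sw}. Emission rates averaged over a level are known \cite{avg}.
The closest work to ours is that of Eberhardt and Mizera \cite{em}, who obtained
the averaged widths seen in four-gluon scattering from a Rademacher expansion.
Numbers of roots of quadratic congruences, which appear below, already occur there.
Recent closed-string calculations treat special families of states up to level ten
\cite{recent}. None of these results bounds the width of every state. Nor can one
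rely on averages: for closed strings the average lifetime is at most of order
$M^{-1}$, while a special state lives for a time of order $M^5$ \cite{cir}.

We shall bound all eigenvalues of the open-string width matrix by combining
Scheithauer's Lie superalgebra of string states \cite{sch} with Siegel's theorem on
quadratic forms \cite{sie}. To our knowledge the resulting sum rules and bounds are
new. Our model is the critical open superstring \cite{gsw} with $U(n)$ Chan--Paton
factors, which we call flavour. It has the same $8+8$ transverse fields as were
used for the count in \cite{kud}, although it is not the composite hadron model
mentioned there. All widths are taken at order $g^2$, that is, they are tree-level
two-body widths.

\bigskip

Let us first fix the kinematics. We multiply all momenta by $\sqrt{2\alpha'}$, so
that a state of momentum $\beta$ has level $-\beta^2/2\in\{0,1,2,\dots\}$. A state
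$x$ of level $s=\alpha'M^2\ge1$ and momentum $p=(\sqrt{2s},0)$ decays into states
$a,b$ of levels $m_1,m_2$ and momenta $\beta$, $p-\beta$, where
\begin{equation}\label{kin}
\beta=\Big(\frac r{\sqrt{2s}},\,k\Big),\qquad r=s+m_1-m_2,\qquad
\frac{k^2}2=\frac{r^2}{4s}-m_1 .
\end{equation}
Here $0<r<2s$. For states and flavour matrices of unit norm the amplitude is, up to
complex conjugation,
\begin{equation}\label{amp}
\frac g{\sqrt{\alpha'}}
\big[\Tr\lambda^\dagger\lambda_a\lambda_b-(-1)^r\Tr\lambda^\dagger\lambda_b\lambda_a\big]
A(x;a,b).
\end{equation}
The factor $A$ is the three-string vertex, and $g$ is the Yang--Mills coupling for
generators with $\Tr T^AT^B=\frac12\delta^{AB}$. The square of the bracket, summed
over final flavours, is $2n-2(-1)^r|\Tr\lambda|^2$. We call $x$ a non-singlet if
$\Tr\lambda=0$. Put
\[
F(\beta)=\sum_{a,b}|A(x;a,b)|^2,
\]
where the sum runs over orthonormal bases of bosons and fermions. With $D$
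non-compact dimensions, two-body phase space gives for a non-singlet
\begin{equation}\label{width}
\Gamma=\sum_{m_1,m_2}\Gamma_{m_1m_2},\qquad
\Gamma_{m_1m_2}=\frac{ng^2\,\Omega_{D-1}|k|^{D-3}}
{8s\,(2\pi)^{D-2}(2\alpha')^{(D-3)/2}}\;\overline F_{m_1m_2}.
\end{equation}
The pairs $(m_1,m_2)$ are ordered, and the compensating factor $\frac12$ is
included. $\Omega_d$ is the area of the unit sphere in $\mathbb R^d$, and the bar is
the average over directions of $k$.

One family of channels is elementary. If $a$ is massless and $m_2=s-j$, take the
light-cone axis along the momentum of $a$. Its vertex operator then reduces to one
oscillator, $\alpha^i_j$ for a boson and $\sqrt j\,S_j$ for a fermion \cite{ien}.
Hence
\begin{equation}\label{soft}
F=\langle x|N_j|x\rangle,\qquad
N_j=\alpha_{-j}\cdot\alpha_j+jS_{-j}\cdot S_j,\qquad \sum_{j\ge1}N_j=s .
\end{equation}
For $D=4$ and $s=1$ this gives $ng^2M/16\pi$, the known width of the first scalar
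excitation \cite{agt}.

\bigskip

The massive channels cannot be computed one by one for an arbitrary $x$, but they
obey an identity. Let $L\subset\mathbb R^{9,1}$ be an even unimodular lattice. Any
such lattice is a proper Lorentz image of $II_{9,1}$, since the latter is unique
and has reflections among its symmetries. We use $L$ only to select a discrete set
of momenta. Write $\beta>0$ for a non-zero vector of $L$ in the closed forward
cone. Scheithauer \cite{sch} proved the following.

(i) Let $\fg_\beta$, for $0\ne\beta\in L$, be the space of physical states of
momentum $\beta$, with bosons even and fermions odd, and let
$\fg_0=L\otimes\mathbb C$. Then $\fg=\bigoplus\fg_\beta$ is a Lie superalgebra. The
bracket is the contour integral of one vertex operator around the other, with the
usual picture changing. For $h\in\fg_0$ and $u\in\fg_\beta$ one has
$[h,u]=(h\cdot\beta)u$.

(ii) The two-point function $(\,,)$ is a non-degenerate invariant supersymmetric
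form. In particular $[u,v]=(u,v)\beta$ for $u\in\fg_\beta$, $v\in\fg_{-\beta}$.

(iii) $\fg$ is a generalized Kac--Moody superalgebra whose simple roots are the
null vectors $\beta>0$. In particular $\fn=\bigoplus_{\beta>0}\fg_\beta$ is
generated by massless states.

By the definition of the bracket, the three-string vertex at lattice momenta is
$A(x;a,b)=(x^\dagger,[a,b])$ up to a phase. Here $\dagger$ is Hermitian conjugation
of vertex operators, and $[a,b]^\dagger=[b^\dagger,a^\dagger]$. Suppose that
$p\in L$ and that $x$ is a boson, so that $a$ and $b$ have the same parity $|a|$.
Let $\bar a,\bar b$ be the dual bases, with $(a,\bar a)=(b,\bar b)=1$. They equal
$a^\dagger,b^\dagger$ up to a sign that depends only on the parity. Expanding
$[x^\dagger,a]$ in the $\bar b$ and using invariance of the form, we find the
supertrace
\begin{align}
\str_{\fg_\beta}(\ad x\,\ad x^\dagger)
&=\sum_{a,b}(-1)^{|a|}\,(b,[x^\dagger,a])\,([x,\bar b],\bar a)\nonumber\\
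&=\sum_{a,b}(x^\dagger,[a,b])\,(x,[b^\dagger,a^\dagger])=F(\beta).\label{cut}
\end{align}

We now sum (\ref{cut}) over $\beta$. The result is the super version of the Casimir
identity of Kac--Moody theory, and we derive it with the cocycle familiar from
semi-infinite cohomology \cite{kac}. Let $\pi_+$ project $\fg$ onto $\fn$ along the
other $\fg_\beta$, and let $T_u=\pi_+\ad u$ act on $\fn$. Consider
\begin{align*}
R(u,v)&=[T_u,T_v]-T_{[u,v]}\\
&=-\pi_+\ad u\,(1-\pi_+)\ad v+(-1)^{|u||v|}\pi_+\ad v\,(1-\pi_+)\ad u .
\end{align*}
This operator has finite rank, because a forward cone and a shifted backward cone
share only finitely many lattice points. So $c(u,v)=\str R(u,v)$ is defined. By the
Jacobi identity, the graded cyclic sum of $[R(u,v),T_w]+R([u,v],w)$ vanishes. The
first term has zero supertrace, and hence the graded cyclic sum of $c([u,v],w)$
vanishes. It follows that the elements $u$ with $c(u,\cdot)=0$ form a subalgebra.

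Let $u\in\fg_\gamma$ with $\gamma>0$. Then $c(u,v)$ can be non-zero only for
$v\in\fg_{-\gamma}$, and in that case
\begin{equation}\label{coc}
-c(u,v)=\sum_{\beta>0,\ \gamma-\beta>0}\str_{\fg_\beta}(\ad u\,\ad v)
+\str_{\fg_\gamma}(\ad u\,\ad v).
\end{equation}
By (i) and (ii), the last operator is $a\mapsto\gamma^2(v,a)\,u$. Suppose that
$\gamma$ is null. Then this operator is zero, and in the remaining terms $\beta$
and $\gamma-\beta$ are parallel null vectors. States $a,b$ with these momenta act
as creation oscillators of one light-cone gauge, so $[a,b]=0$. Each term contains a
factor $(v,[a,b])$, as in (\ref{cut}), and vanishes. Thus $c(u,\cdot)=0$ for
massless $u\in\fn$, and by (iii) for all $u\in\fn$. Taking $u=x$ and $v=x^\dagger$
in (\ref{coc}), where the last term is now $p^2=-2s$, we obtain
\begin{equation}\label{lat}
\sum_{\beta\in L:\ \beta>0,\ p-\beta>0}F(\beta)=2s .
\end{equation}
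As a Hermitian form in $x$, each $F(\beta)$ is invariant under the supercharges,
which map the bosons of a massive level onto its fermions. So (\ref{lat}) holds for
every unit vector $x$ of level $s$ and every even unimodular $L$ containing $p$.

\bigskip

Let us now average over $L$, in order to turn the sum (\ref{lat}) into a
phase-space integral. Let $K$ be a positive even lattice of rank 9 with
$K^*/K=\mathbb Z/2s$, whose cosets $K_r$ satisfy $k^2/2\equiv r^2/4s\pmod1$. Then
\begin{equation}\label{glue}
L=\{(r/\sqrt{2s},\,k):\ r\in\mathbb Z,\ k\in K_r\}
\end{equation}
is even and contains $\mathbb Zp\oplus K$ with index $2s$, so it is unimodular. The
same is true after any rotation of $K$. Averaging (\ref{lat}) over $SO(9)$, with
$x$ fixed, gives
\begin{equation}\label{rot}
\sum_{m_1,m_2}\nu_K(m_1,m_2)\,\overline F_{m_1m_2}=2s ,
\end{equation}
where $\nu_K$ counts the vectors of $K_r$ with the length given by (\ref{kin}).
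Threshold channels do not occur, since $0\notin K_r$ for $0<r<2s$.

Equation (\ref{rot}) can be checked against (\ref{soft}). Levels 2 and 3 contain
$144$ and $960$ oscillator states per ground state. For $s=2$ and $K=D_9$ the
identity reads $18\overline F_{00}=4$, and the level average of $N_2$ is indeed
$2\cdot16/144=2/9$. For $s=3$ and $K=E_7\oplus A_2$ it reads
$56\overline F_{00}+6\overline F_{01}=6$. The level averages of $N_3$ and $N_2$ are
$3\cdot16/960=1/20$ and $2\cdot256/960=8/15$, and indeed $56/20+48/15=6$.

We use Siegel's theorem in its form for cosets \cite{sie}. Let $K^0$ be a positive
even lattice of rank $d\ge3$. Its genus supplies a finite list of even lattices
$K$, each with a group isomorphism $K^*/K\simeq K^{0*}/K^0$ preserving $k^2/2$
modulo 1. There are positive weights of sum one on this list with the following
property. For every coset $\mu$ and every $t>0$ with $t\equiv\mu^2/2\pmod1$, the
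weighted mean number of vectors $k$ in the coset with $k^2/2=t$ is
\begin{equation}\label{siegel}
\frac{\Omega_d\,|k|^{d-2}}{\sqrt{\det K^0}}\prod_q\delta_q .
\end{equation}
The product runs over the primes in increasing order, and
\[
\delta_q=\lim_{e\to\infty}q^{-e(d-1)}\,
\#\{y\in K^0/q^eK^0:\ (y+\mu)^2/2-t\equiv0\bmod q^e\}.
\]

Take $K^0=E_8\oplus\sqrt{2s}\,\mathbb Z$. A vector of $K^0_r$ has the form
$(u,(2sz+r)/\sqrt{2s})$ with $u\in E_8$ and $z\in\mathbb Z$, and the condition
(\ref{kin}) becomes
\begin{equation}
u^2/2+Q(z)=0,\qquad Q(z)=sz^2+rz+m_1 .
\end{equation}
Let $\mathcal N(c)$ be the number of roots of $Q$ modulo $c$. Over the $q$-adic
integers $E_8$ is a sum of four hyperbolic planes. Hence
$\sum_{u\in E_8/cE_8}\exp(\pi ihu^2/c)=c^4$ for $c=q^e$ and $h$ prime to $c$.
Expanding the congruence in additive characters, we get
\begin{align*}
\delta_q&=1+\sum_{e\ge1}q^{-5e}\sum_{h\in(\mathbb Z/q^e)^\times}\ \sum_{z\bmod q^e}
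\exp\frac{2\pi ihQ(z)}{q^e}\\
&=1+\sum_{e\ge1}\frac{\mathcal N(q^e)-\mathcal N(q^{e-1})}{q^{4e}}
=(1-q^{-4})\sum_{e\ge0}\frac{\mathcal N(q^e)}{q^{4e}} .
\end{align*}
Since $\mathcal N$ is multiplicative, the product over primes is
\begin{equation}\label{w}
w_{m_1m_2}=\frac1{\zeta(4)}\sum_{c\ge1}\frac{\mathcal N(c)}{c^4}.
\end{equation}
The mean of (\ref{rot}) is therefore
$\sum w_{m_1m_2}\Omega_9|k|^7\overline F_{m_1m_2}=(2s)^{3/2}$. The factor
$\Omega_9|k|^7$ is exactly the phase space in (\ref{width}) for $D=10$. Moreover
$\mathcal N(1)=1$ and $0\le\mathcal N(c)\le c$, so
$1/\zeta(4)\le w_{m_1m_2}\le\zeta(3)/\zeta(4)$. As partial widths are non-negative,
this proves our main result.

\medskip
\emph{In ten dimensions every non-singlet state of every level $s\ge1$ satisfies}
\begin{equation}\label{main}
\sum_{m_1,m_2}w_{m_1m_2}\Gamma_{m_1m_2}=\Gamma_0,\qquad
\Gamma_0=\frac{ng^2M}{32(2\pi)^8\alpha'^3},
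\end{equation}
\emph{and consequently}
\begin{equation}\label{two}
0.900\,\Gamma_0<\frac{\zeta(4)}{\zeta(3)}\,\Gamma_0\le\Gamma\le\zeta(4)\,\Gamma_0
<1.083\,\Gamma_0 .
\end{equation}
\medskip

No large-mass limit and no average over initial states has been taken. The bounds
hold for all superpositions, and hence for the eigenvectors of the complex one-loop
mass matrix, whatever its real part is. They also carry over to the type I theory
with group $SO(32)$. For non-singlets its flavour sum is proportional to
$32+\eta_1+\eta_2$, where $\eta_i=\pm1$ is the symmetry of the final flavour
matrix. So the values of $\Gamma/M$ for any two of its massive non-singlet states
differ by a factor of at most $\frac{17}{15}\zeta(3)<1.37$.

\bigskip

Let us turn to four dimensions. We compactify six directions on a torus and
consider initial states without internal momentum. Now $g$ is the four-dimensional
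coupling, and $k=(\bk,\kappa)$ with $\bk\in\mathbb R^3$. Formula (\ref{width})
holds with $\bk$ in place of $k$ and with a further sum over the internal momentum
$\kappa$.

Suppose first that the allowed $\kappa$ include the lattice $D_6^*$. This is true
for every rectangular torus whose radii are integer multiples of $\sqrt{8\alpha'}$.
The lattice $E_8$ is a union of four products of a coset of $D_2$ with a coset of
$D_6$. Accordingly $K^0_r$ is a union of four products of a coset of
$Y^0=D_2\oplus\sqrt{2s}\,\mathbb Z$ with a coset of $D_6$. Replace $Y^0$ by any
rotated member of its genus, keeping the labels of the cosets. Then (\ref{glue}) is
still even and unimodular, and each term of (\ref{lat}) is an allowed decay with
$\bk\ne0$. We average over $SO(3)$ and apply (\ref{siegel}) with $d=3$ and
$\det Y^0=8s$. Together with (\ref{width}) this gives
\begin{equation}\label{four}
\sum_{m_1,m_2}\ \sum_{\kappa\in D_6^*}w'_{m_1m_2\kappa}\,\Gamma_{m_1m_2\kappa}
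=\frac{ng^2M}{8\pi^2},\qquad w'=\prod_q\delta_q .
\end{equation}
The densities $\delta_q$ now refer to the equation
\[
u_1^2+u_2^2+\widetilde Q(z)=0,\qquad \widetilde Q=Q+\kappa^2/2,
\]
with $(u_1,u_2)$ in a fixed coset of $\mathbb Z^2$ in $\frac12\mathbb Z^2$. The
discriminant $\Delta=2s\bk^2$ of $\widetilde Q$ is an integer between $1$ and
$s^2$. We bound $w'$ by treating three kinds of primes.

For $q=2$, a congruence $u_1^2+u_2^2\equiv t\bmod 2^e$ has at most $2^{e+1}$
solutions in each coset. Hence $\delta_2\le2$.

For $q\nmid2s\Delta$, the standard count for a non-degenerate ternary form gives
$\delta_q=1+\chi(q)/q$, where $\chi(q)$ is the Legendre symbol of $-\Delta$. This is
a non-principal character modulo $4s\Delta$. The product over these primes is
therefore at most the Dirichlet value $L(1,\chi)\le2+\ln4s^3$.

For the remaining odd primes, $u_1^2+u_2^2\equiv t\bmod q^e$ has at most
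$2q^e(1+l)$ solutions, where $q^l=\gcd(t,q^e)$. So
$\delta_q\le2\sum_{e\ge0}\phi_e$, where $\phi_e$ is the fraction of $z$ with
$q^e\mid\widetilde Q(z)$. Let $v$ be the exponent of $q$ in $\Delta$. If $e>v$ and
$q^e\mid\widetilde Q(z)$, the identity $\widetilde Q'^2=\Delta+4s\widetilde Q$ shows
that the exponent of $q$ in $\widetilde Q'(z)$ is $v/2$. By Hensel's lemma, $z$ then
agrees modulo $q^{e-v/2}$ with one of at most two $q$-adic roots. Thus
$\phi_e\le2q^{v/2-e}$ for $e>v$, and $\delta_q\le2(v+2)$. The product over these
primes is at most the cube of the number of divisors of $s\Delta$.

The divisor bound now gives $w'=O(s^\epsilon)$ for every $\epsilon>0$, uniformly in
the channel, and (\ref{four}) yields the following.

\medskip
\emph{On these tori every non-singlet state of level $s\ge1$ has}
\begin{equation}\label{near}
\Gamma\ge c_\epsilon\,ng^2M\,(\alpha'M^2)^{-\epsilon},
\end{equation}
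\emph{where $c_\epsilon>0$ depends only on $\epsilon$.}
\medskip

On an arbitrary torus, or on D3-branes, we keep only the emission of a massless
particle with $\kappa=0$. Here $|\bk|=j/\sqrt{2s}$. By (\ref{width}) and
(\ref{soft}), the ordered channel $(0,s-j)$ has width
\begin{equation}\label{mless}
\Gamma_{0,s-j}=\frac{ng^2}{16\pi s\,\alpha'M}\;j\,\overline{\langle N_j\rangle}.
\end{equation}
For $j<s$ the channel $(s-j,0)$ contributes the same amount. Since $\sum N_j=s$,
every non-singlet with $s\ge2$ obeys
\begin{equation}\label{any}
\Gamma\ge\Gamma_1=\frac{ng^2}{8\pi\alpha'M}.
\end{equation}

\bigskip

Flavour singlets need a separate argument. By (\ref{amp}), the rate (\ref{mless})
is doubled for odd $j$ and vanishes for even $j$. We must show that a state cannot
avoid the odd oscillators in all directions at once. Let $\rho$ be the projector
onto the lowest eigenspace of the singlet width matrix at level $s$, normalized to
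unit trace. It commutes with spatial rotations and with the supercharges. Fix a
light-cone axis. Let $P$ project onto states with at least one bosonic quantum of
odd mode number, and put $\xi=\Tr\rho P$. Keeping only the emission of massless
bosons, we have
\begin{equation}\label{xi}
\Gamma_{\min}=\Tr\rho\,\Gamma\ge\Gamma_1\,\xi/s .
\end{equation}

Let $\Pi$ project onto states with no bosonic quanta at all. A dynamical
supercharge $U$, scaled so that $U^2=1$, changes the number of bosonic quanta by
one. So $\Pi$ and $U\Pi U$ are mutually orthogonal projectors, and
$\Tr\rho\,\Pi\le\frac12$.

The rotation that tilts the axis towards the transverse direction 1 has the
generator \cite{gsw}
\[
J=\frac{-i}{\sqrt{2s}}\sum_{j\ge1}\frac{\alpha^1_{-j}L_j-L_{-j}\alpha^1_j}j+\dots,
\qquad L_j=\frac12\sum_l\alpha_{j-l}\cdot\alpha_l .
\]
The omitted terms contain only one bosonic oscillator. On level $s$ we have
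$\|J\|\le s+1$. If $P\varphi=0$, the part of $J\varphi$ with two odd bosonic quanta
is
\[
\frac{-i}{\sqrt{2s}}\sum_{h\ {\rm even}}\ \sum_{i=1}^8
B^i_h\,\frac{\alpha^i_h}{\sqrt h}\,\varphi,\qquad
B^i_h=\sqrt h\sum_{\substack{j+l=h\\ j,l>0\ {\rm odd}}}
\Big(\frac{\alpha^1_{-j}\alpha^i_{-l}}j-\frac{\delta^{i1}}{2h}\,
\alpha_{-j}\cdot\alpha_{-l}\Big).
\]
The vectors $B^i_h|0\rangle$ are mutually orthogonal, since they differ in level or
in reflection parities. For $i\ne1$, the term $j=1$ alone gives a squared norm
$h(h-1)\ge2$. For $i=1$, each of the seven other directions contributes at least
$\frac14$. All the squared norms thus exceed one, and $2s\|PJ\varphi\|^2$ is at
least the expectation of the number of bosonic quanta in $\varphi$. Therefore
\[
(1-P)JPJ(1-P)\ge\frac{1-P-\Pi}{2s}.
\]
Take the trace with $\rho$ and use $[J,\rho]=0$. In the Hilbert--Schmidt norm,
\[
\frac{\frac12-\xi}{2s}\le\|PJ(1-P)\sqrt\rho\|^2
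\le\big(\|P\sqrt\rho\,J\|+\|PJP\sqrt\rho\|\big)^2\le4(s+1)^2\xi .
\]
Hence $1/\xi\le2+16s(s+1)^2$. By (\ref{xi}), on any torus every singlet obeys
\begin{equation}\label{sing}
\Gamma\ge\frac{\Gamma_1}{16(s+1)^4}.
\end{equation}
We do not claim that the powers in (\ref{any}) and (\ref{sing}) are optimal.

\bigskip

We can now compare with the age of the Universe, $t_0\approx4.3\times10^{17}$~s.
Take $\alpha'=0.9$~GeV$^{-2}$, $n=2$ and $M=11$~GeV, so that $s\approx109$. Even for
a coupling as weak as $g^2/4\pi=1/137$, the bounds (\ref{any}) and (\ref{sing}) give
\begin{equation}
\tau<10^{-21}\ {\rm s}\quad\text{(non-singlets)},\qquad
\tau<3\times10^{-12}\ {\rm s}\quad\text{(singlets)}.
\end{equation}
These limits apply to each state of the level, at the mass where the estimate of
\cite{kud} gives a mean lifetime of $t_0$. Such states, if produced in the early
Universe, leave no relic. With the same parameters $\tau<t_0$ holds for singlets up
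to at least 10~TeV, and for non-singlets far beyond the Planck mass. At all masses
the lifetime is bounded by a power of $M$. Our argument does not cover closed
strings, states with internal momentum, or models with other internal conformal
field theories. It does show that an exponential level density does not by itself
imply long lifetimes.

Inclusive cross sections are not exponentially small either. The absorption of a
massless vector with polarization $i$, from level $s$ to level $s+j$, has the vertex
$\alpha^i_{-j}$, and $\|\alpha^i_{-j}x\|^2\ge j$ for every unit vector $x$. Average
over the $n^2$ flavours of the vector, and over an interval $1/\alpha'$ of the
squared centre-of-mass energy containing this resonance. For every non-singlet
target in four dimensions, (\ref{amp}) then gives
\begin{equation}
\overline\sigma\ge\frac{2\pi g^2\alpha'}n ,
\end{equation}
independently of its mass.

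\end{document}
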